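# BLOCKS, ANOMALIES AND CLOCKS: A MASSLESS PHASE BETWEEN CONFINEMENT AND DECONFINEMENT IN THE SU(N) GEORGI-GLASHOW MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deconfinement in the weakly coupled 2+1 dimensional SU($N$) Georgi-Glashow model, keeping the fugacities of different monopoles and $W$ bosons unequal. The accepted picture is a single transition in the $Z_N$ parafermion class. We show that for every $N\ge5$ this picture fails on an open set of Higgs potentials, where a massless phase separates confinement from deconfinement. The phase appears when one block of colors still confines while another has already deconfined. An emergent anomaly then protects one photon, whatever the remaining colors do. For two blocks we compute the exponents and locate Berezinsky-Kosterlitz-Thouless transitions at rational multiples of $g^2/4\pi$. Finally, we show that for randomly chosen couplings the massless phase occurs with probability tending to one at large $N$.

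**Contents**

1. Introduction
2. The SU($N$) plasma
3. The fate of a single block
4. Two blocks and one photon
5. Why the photon stays massless
6. Villain after all
7. Concluding remarks

## 1 Introduction

The loss of confinement at high temperature is hard to study in QCD, because it happens at strong coupling. The Georgi-Glashow model in 2+1 dimensions lets us study it at weak coupling. Monopoles confine [1], thermal $W$ bosons destroy confinement, and both form dilute gases. For SU(2) the transition is of the Ising type [2], and its temperature was found by Kovchegov and Son [3].

The SU($N$) theory was analyzed by Kogan, Kovner and Tekin [4], and this analysis gives the main conclusion of the last part of the review by Kogan and Kovner [5]. They used the renormalization group equations of Ref. [6] with equal fugacities for all roots and found a self-dual fixed point. They concluded that there is one second order transition for every $N$, and conjectured that it is described by $Z_N$ parafermions [7]. They also excluded the Villain scenario, in which two transitions enclose a massless phase. Lecheminant [8] later derived the flow to parafermions for the self-dual model with equal fugacities.

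There are three reasons to ask whether that model represents the gauge theory.

- Equal fugacities cannot occur. The $W$ mass of a positive root is the sum of the masses of its simple roots.
- The model is self-dual only at $T=g^2/4\pi$. Already for SU(2), the transition lies there only if the Higgs is light [3].
- The parafermion theory has a second $Z_N$-neutral operator, of dimension $12/(N+2)$. It is relevant for $N\ge5$ and can open a massless phase [7,9].

In this paper we keep the fugacities unequal. Let $t=4\pi T/g^2$. Suppose that $a$ consecutive colors form a block which by itself would confine, and that $b$ other colors form a block which by itself would be deconfined. Suppose also that the $W$ bosons leading out of these blocks are a few times heavier than the simple-root $W$ bosons inside. Our main result is that the SU($N$) theory is then **massless** whenever

$$
\frac{4(N-b)}{bN}<t<\frac{aN}{4(N-a)},\tag{1}
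$$

**whatever the couplings of the other $N-a-b$ colors.** These conditions can be met for every $N\ge5$. The theory then has at least two transitions, so the single parafermion transition is not a universal property of the model.

We set up the model in Sec. 2 and determine the phase of an isolated block in Sec. 3. Section 4 solves the case $a+b=N$, where the infrared theory is a $Z_N$ clock model [10]. Section 5 derives Eq. (1) in general. In Sec. 6 we give an example with both transitions under control, discuss large $N$, and compare with the earlier work.

The reduction to one light field was considered in Ref. [4] for the case where monopoles freeze all the other fields. A single boson describing two clusters of species, with a critical region of finite width, also appears in one-dimensional fermion systems [11]. The new ingredients here are the coexistence of confined and deconfined blocks in the gauge theory and the protection of the resulting photon.

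## 2 The SU($N$) plasma

### 2.1 $W$ bosons and monopoles

The Euclidean Lagrangian is

$$
\mathcal L=\tfrac12{\rm tr}F_{\mu\nu}^2+{\rm tr}(D_\mu\Phi)^2+\mathcal V(\Phi),
$$

with $\mathcal V\ge0$ vanishing at $\Phi={\rm diag}(h_1,\dots,h_N)$, where $h_1>\dots>h_N$. As in Refs. [4,5], we do not otherwise restrict the potential.

We write $\mathbf 1_X$ for the indicator vector of a set $X$ of colors, and $\mathbf 1$ for that of all colors. The simple roots are $\alpha_i=\mathbf 1_i-\mathbf 1_{i+1}$, so our roots have squared length 2. We picture $\alpha_i$ as a *link* joining colors $i$ and $i+1$. A charge $\sum_in_i\alpha_i$ *crosses* link $i$ if $n_i\neq0$. Define

$$
M_i=g(h_i-h_{i+1}),\qquad s_i=\frac{4\pi M_i}{g^2}.
$$

Weak coupling means that all $s_i$ are of order $s\to\infty$, with $N$ and all mass ratios fixed.

A set of $W$ bosons of total charge $\sum n_i\alpha_i$ has mass at least $\sum|n_i|M_i$. A monopole of charge $m=\sum n_i\alpha_i$ obeys the analogous bound

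$$
S_m\ge\sum_i|n_i|\,s_i ,\tag{2}
$$

even when the $n_i$ have different signs. This follows from a variant of Bogomolny's argument [12]. Let $f$ be a continuous function with slope ${\rm sign}(n_i)$ between $h_{i+1}$ and $h_i$, and constant outside $[h_N,h_1]$. In the eigenbasis of $\Phi$, the matrix elements of $Df(\Phi)$ are those of $D\Phi$ times difference quotients of $f$. Hence ${\rm tr}(Df(\Phi))^2\le{\rm tr}(D\Phi)^2$. Using the Bianchi identity,

$$
S\ge2\left|\int{\rm tr}\,B_\mu D_\mu f(\Phi)\right|=\frac{4\pi}{g}\sum_in_i\,[f(h_i)-f(h_{i+1})],
$$

which is Eq. (2).

As usual [4,5,13], we take the lightest monopole of charge $\alpha_i$ to be the embedded 't Hooft-Polyakov solution. Its action is

$$
S_{\alpha_i}=\epsilon_is_i,\qquad 1<\epsilon_i<\epsilon_\infty\simeq1.787 ,
$$

where the two limits correspond to a light and a heavy Higgs [12].

The numbers $s_i$ and $\epsilon_i$ are independent parameters. To see this, take $\mathcal V={\rm tr}\,U(\Phi)$ with

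$$
U(z)=\lambda_i(z-h_i)^2(z-h_{i+1})^2\qquad\text{for }h_{i+1}\le z\le h_i ,
$$

and continue the first and last expressions beyond the ends. For generic $h_j$, tracelessness leaves only the desired vacuum. In the monopole of link $i$, only eigenvalues $i$ and $i+1$ move, and they stay in their own interval. They see exactly the SU(2) quartic potential, so $\lambda_i$ tunes $\epsilon_i$ over its whole range. All conditions below are strict inequalities. They therefore survive when $U$ is smoothed or approximated by a polynomial, and they define open sets of potentials.

### 2.2 The reduced theory

At $T\sim g^2$ and distances beyond $1/T$, the theory is a two-dimensional gas of monopoles and charges [4,5]. With lengths in units of $1/T$,

$$
\mathcal L=\frac1{4\pi t}(\partial\phi)^2-\sum_m\zeta_m\,e^{im\cdot\phi}-\sum_k\mu_k\,e^{ik\cdot\tilde\phi}.\tag{3}
$$

Here $\phi$ is the traceless vector of dual photons, and $m$ and $k$ run over the root lattice. The operator $e^{ik\cdot\tilde\phi}$ makes $\phi$ wind by $2\pi k$. Up to powers of $s$,

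$$
\zeta_m\sim e^{-S_m},\qquad \mu_{\alpha_i}\sim e^{-s_i/t}.
$$

Loop corrections to the kinetic term are of relative order $1/s$, and we omit them. The free scaling dimension of an operator with charges $(m,k)$ is

$$
\Delta=\frac{t\,m^2}{2}+\frac{k^2}{2t}.\tag{4}
$$

The order parameters are the vortex operators $V_j=e^{i\omega_j\cdot\phi}$ and the Polyakov loops $P_j=e^{i\omega_j\cdot\tilde\phi}$, where $\omega_j=\mathbf 1_j-\mathbf 1/N$. The confined phase has $\langle V\rangle\ne0$ and breaks the magnetic $Z_N$ symmetry. The deconfined phase has $\langle P\rangle\neq0$ and preserves it.

## 3 The fate of a single block

### 3.1 Monopoles against charges

All fugacities start out exponentially small. We can therefore apply the method of Ref. [3] one scale at a time. With $\ell=\ln(Tr)$, the rules are as follows.

- A small coupling $y$ runs as $d\ln y/d\ell=2-\Delta$. Two operators also fuse, with the product of their couplings.
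- Suppose a relevant operator of electric charge $k$ reaches strong coupling while the monopoles with $m\cdot k\neq0$ are still weak. It then pins $k\cdot\tilde\phi$ and opens a sine-Gordon gap.
- Beyond that scale, monopoles with $m\cdot k\neq0$ are tied by strings. They survive only in clusters with total $m\cdot k=0$, whose dimensions are unchanged. The other electric charges lose their component along $k$.

The same rules hold with monopoles and charges exchanged. Acting alone, the $W$ boson and the monopole of link $i$ would become strong at

$$
\ell^W_i=\frac{s_i}{2t-1},\qquad \ell^{m}_i=\frac{\epsilon_is_i}{2-t},
$$

respectively, for $1/2<t<2$. These scales are equal at the temperature of Ref. [3],

$$
t_i=\frac{2+\epsilon_i}{1+2\epsilon_i},\qquad 0.828\lesssim t_i<1 .\tag{5}
$$

### 3.2 Confined and deconfined blocks

A *block* is a set of $n$ consecutive colors. If we drop all operators that cross its end links, it becomes an independent SU($n$) model. Let $s_{\max}$ and $s_{\min}$ be the extreme values of $s_i$ on its internal links. Then:

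- **If $t>t_i$ on all internal links and $s_{\max}\le1.1\,s_{\min}$, the block is gapped and deconfined.**
- **If $t<t_i$ on all internal links, the block is gapped and confined.**

In both cases its correlation length $r_0$ obeys, to leading order in $s$,

$$
\ln(Tr_0)\le\frac{s_{\max}}{2t-1}.\tag{6}
$$

To derive the first statement, let $\Lambda(m)$ be the largest $\ell_i^W$ among the links crossed by $m$. We claim that every surviving operator with $m\ne0$ satisfies

$$
\ln y\le(2-t)\,[\ell-\Lambda(m)]-\delta ,\tag{7}
$$

with some $\delta>0$ of order $s$.

At $\ell=0$ and for $m=\pm\alpha_i$, this is just the condition $t>t_i$. For any other $m$, Eq. (2) gives

$$
S_m\ge2s_{\min}>\epsilon_\infty s_{\max}>(2-t)\Lambda(m).
$$

The last step uses $(2-t)/(2t-1)<\epsilon_i$, which is again $t>t_i$. Running preserves Eq. (7) because $\Delta\ge t$. Fusion preserves it because no coupling exceeds order one and $\Lambda(m+m')\le\max(\Lambda(m),\Lambda(m'))$.

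As long as no monopole is strong, the $W$ operator of link $i$ has dimension at most $1/t$. So $\alpha_i\cdot\tilde\phi$ is pinned no later than $\ell_i^W$. A surviving $m$ is orthogonal to all pinned roots, so it cannot lie in their span. It must therefore cross a link that is not yet pinned, which means $\ell\le\Lambda(m)$. Equation (7) now gives $y\le e^{-\delta}$. Thus no monopole ever becomes strong, and the charges pin every link by the scale (6).

For the second statement, exchange monopoles and charges and define $\Lambda$ with $\ell_i^m$. The initial condition follows from $t<t_i$ and the additivity of the $W$ masses, with no restriction on mass ratios. Equation (6) holds because now $\ell_i^m<\ell_i^W$.

We may also apply this argument to the whole chain of colors. For any potential, the SU($N$) theory confines at $t<\min t_i$. It is deconfined at $t>1$, where Eq. (2) alone supplies the initial condition for (7).

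Now restore the end links. Operators crossing link $j$ have fugacity at most $e^{-s_j}$ for $t\le1$. Their strength per correlation area of the block is then at most $e^{-s_j}(Tr_0)^2$. By Eq. (6), this is exponentially small throughout the range (5) if

$$
s_j>3.1\,s_{\max}.\tag{8}
$$

We call such a link *heavy*. When there are several blocks, $s_{\max}$ refers to all of them. Heavy end links do not disturb the gap of a block.

### 3.3 Different blocks deconfine at different temperatures

Take two blocks $A$ and $B$, with every $\epsilon_i$ in $B$ larger than every $\epsilon_i$ in $A$. In the interval

$$
t_B\equiv\max_{i\in B}t_i\;<\;t\;<\;t_A\equiv\min_{i\in A}t_i ,\tag{9}
$$

block $A$ confines and block $B$ does not. By Sec. 2.1, this interval can cover almost the whole range $(0.828,1)$.

A narrower interval exists even if all links have the same $\epsilon$. The monopole prefactor gives $\zeta_{\alpha_i}\propto s_i^{\,p}e^{-\epsilon s_i}$. The value quoted in Refs. [4,5] is $p=7/2$, but we need only $p>0$. A $W$ boson has thermal density proportional to $MTe^{-M/T}$. It also acquires Coulomb energy $(g^2/4\pi)\ln(M/T)$ between the distances $1/M$ and $1/T$. Hence $\mu_{\alpha_i}\propto s_i^{1-1/t}e^{-s_i/t}$, and the two scales are equal when

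$$
\frac{\epsilon s_i-p\ln s_i}{2-t}=\frac{s_i+(1-t)\ln s_i}{2t-1}.
$$

With $t_0=(2+\epsilon)/(1+2\epsilon)$, the solution is

$$
t_i=t_0+c\,\frac{\ln s_i}{s_i}+O(1/s),\qquad c=\frac{(2t_0-1)p+(2-t_0)(1-t_0)}{1+2\epsilon}>0.\tag{10}
$$

Lighter links therefore deconfine later. If all links of $A$ are lighter than all links of $B$, the interval (9) has width of order $\ln s/s$. Inside it the argument of Sec. 3.2 applies with $\delta$ of order $\ln s$.

## 4 Two blocks and one photon

### 4.1 The clock model

Let the colors split into a confined block $A$ of size $a$ and a deconfined block $B$ of size $b=N-a$, joined by a heavy link. Beyond $r_0$, the only field left massless lies along

$$
u=\mathbf 1_B-\frac bN\mathbf 1,\qquad u^2=\frac{ab}{N}.
$$

A surviving monopole must be orthogonal to all roots of $B$. It thus carries the same charge on each of the $b$ colors of $B$, and the smallest nonzero value of $|m\cdot u|$ is $b$. In the same way, a surviving electric charge is constant on $A$, and the smallest nonzero value of $|k\cdot u|$ is $a$. Only the components along $u$ enter Eq. (4), so

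$$
\Delta_{\rm mon}=\frac{t\,b^2}{2u^2}=\frac{t\,bN}{2a},\qquad
\Delta_W=\frac{a^2}{2t\,u^2}=\frac{aN}{2t\,b}.\tag{11}
$$

Their product is $N^2/4$, whereas for an elementary monopole and $W$ boson it is 1. Each condensate forces the objects of the opposite type into large clusters, and large clusters are less relevant.

Let $\chi$ be the phase of $V_j$ for $j\in A$, so that $\phi=-(N/b)\chi\,u$. The effective Lagrangian is

$$
\mathcal L_{\rm eff}=\frac{aN}{b}\,\frac{g^2}{16\pi^2T}(\partial\chi)^2-\zeta\cos N\chi-\mu\cos\tilde\chi ,\tag{12}
$$

where $e^{i\tilde\chi}$ creates a unit vortex of $\chi$. Both couplings involve the heavy link, so they are exponentially small at the scale $r_0$. This is the $Z_N$ clock model [10], in the regime where its perturbative treatment is reliable.

### 4.2 The massless window

Both operators in Eq. (12) are irrelevant for

$$
t_-\equiv\frac{4a}{bN}<t<t_+\equiv\frac{aN}{4b}.\tag{13}
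$$

Since $t_+/t_-=N^2/16$, this interval is nonempty precisely for $N\ge5$. Where it overlaps the interval (9), the infrared theory is one free boson. Taking $j\in A$ for the vortex operator and $j\in B$ for the Polyakov loop, we find

$$
\langle V(r)V^*(0)\rangle\sim r^{-tb/(aN)},\qquad
\langle P(r)P^*(0)\rangle\sim r^{-a/(tbN)}.\tag{14}
$$

The product of the two exponents is $1/N^2$. Fundamental charges interact through the potential

$$
\frac{a}{bN}\,\frac{g^2}{4\pi}\ln r ,
$$

which is neither linear nor screened.

The two intervals can be made to overlap for every $N\ge5$.

For $N\ge6$, take $a=\lfloor N/2\rfloor$. Then $t_-\le2/3$ and $t_+\ge21/16$, so the whole interval (9) is massless. By Eq. (10), this is true even with a common value of $\epsilon$.

For $N=5$, take $(a,b)=(2,3)$, so that $t_-=8/15$ and $t_+=5/6$. We need $t_B<5/6$, that is $\epsilon_i>7/4$ in block $B$. This is possible because $7/4<\epsilon_\infty$.

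If $t_-$ lies inside the interval (9), the monopole operator in (12) becomes relevant below $t_-$ and the theory confines. If $t_+$ lies inside, the $W$ operator becomes relevant above $t_+$ and the theory deconfines. In either case the other operator has dimension $N^2/8>2$ at the transition. The transition is therefore of the Berezinsky-Kosterlitz-Thouless (BKT) type [10]. The following cases fall in the accessible range.

| $N$ | $(a,b)$ | $4\pi T_{\rm BKT}/g^2$ | Transition on heating |
|---|---|---|---|
| $5$ | $(2,3)$ | $5/6$ | massless to deconfined |
| $8$ to $11$ | $(N-3,3)$ | $4(N-3)/(3N)$ | confined to massless |
| $13$ to $31$ | $(3,N-3)$ | $3N/(4(N-3))$ | massless to deconfined |
| $\ge24$ | $(N-4,4)$ | $(N-4)/N$ | confined to massless |

Up to corrections of order $1/s$, these temperatures do not change when the masses are varied within the allowed region.

## 5 Why the photon stays massless

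We now allow $a+b\le N$. Block $A$ confines, block $B$ is deconfined, and their end links are heavy. We assume nothing about the other colors. They may be critical or may become strongly coupled at any scale, so we cannot follow their flow. We use symmetry instead.

### 5.1 Two hidden symmetries

Define

$$
u=\mathbf 1_B-\frac bN\mathbf 1,\qquad w=\mathbf 1_A-\frac aN\mathbf 1 ,
$$

$$
u^2=\frac{b(N-b)}N,\qquad w^2=\frac{a(N-a)}N,\qquad u\cdot w=-\frac{ab}N.\tag{15}
$$

The total magnetic charge of a monopole on $B$ is $Q_B=m\cdot u$. The total electric charge of a $W$ boson on $A$ is $Q_A=k\cdot w$.

Delete from Eq. (3) all monopoles with $Q_B\neq0$ and all charges with $Q_A\ne0$. We call the result the *symmetric gas*. It is invariant under the shift of $\phi$ along $u$ and the shift of $\tilde\phi$ along $w$. Every deleted object crosses a heavy link. We will show that the symmetric gas is massless, and then that the deleted objects are irrelevant.

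It is convenient to use the Villain lattice form of the gas,

$$
Z=\sum_{\nu}\int D\phi\;\exp\Big(-\frac1{4\pi t}\sum F_\mu^2\Big)\prod_{\rm sites}\Big(\sum_m\zeta_me^{im\cdot\phi}\Big)\prod_{\rm plaquettes}\mu_{\,{\rm curl}\,\nu}.\tag{16}
$$

Here $F_\mu=\nabla_\mu\phi-2\pi\nu_\mu$, the variables $\nu_\mu$ lie in the root lattice, and $\zeta_0=\mu_0=1$. For small fugacities the weight is nonnegative. Physically, $F_\mu$ is proportional to the Abelian electric field rotated by a right angle. Poisson resummation gives a representation of the same form, with $t\to1/t$ and with monopoles and charges exchanged.

### 5.2 The anomaly

Let $G_{\mu\nu}(p)$ be the Fourier transform of $\langle u\cdot F_\mu(x)\;w\cdot F_\nu(0)\rangle$ in the symmetric gas.

Make the change of variables $\phi\to\phi+\theta(x)u$. The monopole factors are invariant. The action changes by $\frac{1}{2\pi t}\sum u\cdot F_\mu\nabla_\mu\theta$, and the insertion $w\cdot F_\nu$ changes by $(u\cdot w)\nabla_\nu\theta$. In continuum notation this gives

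$$
p_\mu G_{\mu\nu}=2\pi t\,(u\cdot w)\,p_\nu .\tag{17}
$$

No remaining charge has $k\cdot w\neq0$, so $w\cdot F$ has no curl:

$$
G_{\mu\nu}\,\varepsilon_{\nu\rho}\,p_\rho=0.\tag{18}
$$

If correlations decayed exponentially, $G$ would be continuous at $p=0$. Equation (17) would then require $G_{\mu\nu}(0)=2\pi t(u\cdot w)\delta_{\mu\nu}$, while Eq. (18) would require $G_{\mu\nu}(0)=0$. Since $u\cdot w\neq0$, **the symmetric gas cannot have a gap.**

With rotation and reflection invariance at long distances, the solution is $G_{\mu\nu}=2\pi t(u\cdot w)p_\mu p_\nu/p^2$. In position space,

$$
\langle u\cdot F_\mu(x)\;w\cdot F_\nu(0)\rangle=-\frac{ab}{N}\,t\;\frac{\delta_{\mu\nu}-2\hat x_\mu\hat x_\nu}{x^2}.\tag{19}
$$

This is the correlator of an unscreened electric field, and its coefficient does not depend on any fugacity.

The argument is 't Hooft anomaly matching [14] for the two U(1) symmetries. The blocks have no color in common, and the anomaly $u\cdot w$ comes entirely from the tracelessness of SU($N$).

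### 5.3 The deleted objects are irrelevant

Within block $B$, a cluster of monopoles acts as a vortex operator of SU($b$) with $Z_b$ charge $Q_B$ modulo $b$. That block is gapped and its magnetic $Z_b$ symmetry is unbroken. The correlators of the cluster therefore decay exponentially unless $b$ divides $Q_B$. Similarly, a cluster of charges is confined by block $A$ unless $a$ divides $Q_A$.

Beyond $r_0$, the symmetries are thus broken only by operators with

$$
|Q_B|\ge b\qquad\text{or}\qquad|Q_A|\ge a.\tag{20}
$$

By Eq. (8), their couplings at $r_0$ are exponentially small. We still have to show that the other colors cannot make them relevant.

We use the complex shift of McBryan and Spencer [15]. Let $O$ be a product of monopole operators within a disc of radius $r_0$, with total charge $Q_B=q$. To bound $\langle O(0)O^*(r)\rangle$ in the symmetric gas, shift the contour by

$$
\phi\to\phi+i\sigma(x)\,u .
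$$

The monopole factors in Eq. (16) are unchanged. The modulus of the Gaussian factor is multiplied by $\exp[u^2\sum(\nabla\sigma)^2/4\pi t]$.

Put $L=\ln(r/2r_0)$. At distance $\rho$ from the first insertion, choose $\sigma=\gamma L$ for $\rho<r_0$ and $\sigma=\gamma\ln(r/2\rho)$ for $r_0<\rho<r/2$. Use the opposite sign around the second insertion, and set $\sigma=0$ elsewhere. The insertions give a factor $e^{-2q\gamma L}$, and $\sum(\nabla\sigma)^2=4\pi\gamma^2L+O(1)$. Because the original weight is nonnegative,

$$
|\langle O(0)O^*(r)\rangle|\le C\exp\Big(-2q\gamma L+\frac{u^2\gamma^2L}{t}\Big).
$$

The best choice is $\gamma=qt/u^2$, which gives

$$
|\langle O(0)O^*(r)\rangle|\le C\Big(\frac{2r_0}{r}\Big)^{tq^2/u^2}.\tag{21}
$$

This holds at all distances $r>2r_0$, with $C$ independent of the fugacities. In the dual representation, the same steps bound charge correlators with the exponent $q^2/(tw^2)$. Combining these bounds with Eqs. (15) and (20), the two kinds of symmetry breaking operators have

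$$
\Delta_{\rm mon}\ge\frac{t\,bN}{2(N-b)},\qquad \Delta_W\ge\frac{aN}{2t(N-a)}.\tag{22}
$$

At higher orders the deleted objects also induce small symmetric terms, and operators that carry both charges. Current algebra shows that Eq. (22) covers these as well. At any unitary fixed point, the Sugawara construction gives $\Delta\ge q^2/4\mathcal K$ for an operator of charge $q$ under a current with left and right levels $\mathcal K$. The level of a conserved current does not increase along a unitary flow [16]. In the free ultraviolet theory the inequality is saturated by $e^{iq\,u\cdot\phi/u^2}$, and similarly for the dual field. Equation (22) therefore holds at any fixed point reached while the two symmetries are preserved.

Both bounds in Eq. (22) exceed 2 exactly when Eq. (1) holds. The symmetry breaking couplings then start exponentially small and decay. The two U(1) symmetries emerge in the infrared, and the full theory inherits the massless photon of the symmetric gas. **This establishes the result stated in the Introduction.** For $a+b=N$ the bounds coincide with Eq. (11), so they cannot be improved.

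The order parameters vanish in this phase. An operator $V_j$, dressed by any number of monopoles, has $u$-charge equal to an integer minus $b/N$. This is never zero, so Eq. (21) gives $\langle V\rangle=0$. The dual argument gives $\langle P\rangle=0$. The phase is therefore distinct from both the confined phase at low temperature and the deconfined phase at high temperature. **There are at least two transitions.**

## 6 Villain after all

### 6.1 Two BKT transitions in one theory

The general result lets us construct a theory in which both edges of the massless phase are calculable. Take $N=24$ with three consecutive blocks $A$, $R$ and $B$, of sizes 3, 17 and 4. Let them be joined by heavy links, and let the internal masses agree within ten percent. Choose

$$
\epsilon_i<\tfrac85\ \text{ in }A,\qquad \tfrac85<\epsilon_i<\tfrac74\ \text{ in }R,\qquad \epsilon_i>\tfrac74\ \text{ in }B .
$$

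By Eq. (5), $\epsilon=7/4$ corresponds to $t=5/6$ and $\epsilon=8/5$ to $t=6/7$. Between these temperatures $A$ confines and $B$ is deconfined. With $(a,b)=(3,4)$, Eq. (1) reads exactly $5/6<t<6/7$. The theory is massless throughout this interval, even while $R$ goes through its own deconfinement.

Near $t=5/6$, block $R$ confines. The monopole joining $A$ to $R$ has dimension $\frac t2(\frac13+\frac1{17})$ and is strongly relevant. By Eq. (22), all surviving electric operators, and all monopoles with charge on $B$, are at best nearly marginal. So $A$ and $R$ merge, and we obtain Eq. (12) with $(a,b)=(20,4)$. Its lower transition is at $t_-=5/6$.

Near $t=6/7$, block $R$ is deconfined. By the dual argument it merges with $B$. We obtain Eq. (12) with $(a,b)=(3,21)$, whose upper transition is at $t_+=6/7$.

The massless phase is thus bounded by two BKT transitions, at

$$
T_-=\frac{5g^2}{24\pi},\qquad T_+=\frac{3g^2}{14\pi}.
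$$

The theory confines just below $T_-$ and is deconfined just above $T_+$. This is the Villain scenario.

### 6.2 Large $N$

For $a\ge4$ and $b\ge5$, the interval (1) contains $[0.8,1]$ for every $N$. Nine suitable colors are then enough to keep the whole theory massless, however many other colors there are.

Draw the pairs $(s_i/s,\epsilon_i)$ independently from any fixed density that is positive on $[1,4]\times(1,\epsilon_\infty)$. Fix two temperatures with $0.828<t'<t''<1$, and consider two patterns of consecutive links:

- four links with $s_i/s<1.1$ and $t_i<t'$, between two links with $s_i/s>3.5$;
- three links with $s_i/s<1.1$ and $t_i>t''$, between two links with $s_i/s>3.5$.

For all $t$ in $[t',t'']$, the first pattern is a deconfined block with $b=5$. The second is a confined block with $a=4$. Their end links are heavy.

Each pattern has probability at least some $p_0>0$, independent of $N$. Divide the chain into disjoint groups of six links. The probability that the theory is massless on the entire interval $[t',t'']$ is then at least

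$$
1-2(1-p_0)^{\lfloor(N-1)/6\rfloor}.
$$

Here the weak coupling limit is taken before $N\to\infty$. In such an ensemble the massless phase is typical at large $N$, and it fills almost the whole range $0.828<t<1$.

### 6.3 What happened to the parafermions?

Our result does not contradict the analysis of the self-dual model in Ref. [8]. It shows that this model does not govern the gauge theory in general.

- The temperature is a single parameter. It cannot in general set $t=1$ and also balance monopoles against charges on every link. If the imbalance has opposite signs on two suitable blocks, the massless phase follows.
- The equations used in Refs. [4,5] keep one monopole fugacity and one $W$ fugacity. They cannot describe an imbalance of this kind.
- The argument against Villain behavior in Sec. 4.3 of Ref. [4] freezes all but one field with monopoles. This is our case $(a,b)=(N-1,1)$, and Eq. (12) reproduces the stiffness found there. The window (13) then begins at $t_-=4(N-1)/N$, far above the temperature at which the frozen block deconfines. The window becomes accessible only when some fields are frozen by monopoles and others by charges.

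The mechanism gives no massless interval for $N\le4$. Its threshold $N=5$ is also the value at which the parafermion theory acquires its second relevant neutral operator [7,9].

## 7 Concluding remarks

For $N\ge5$, the symmetry of the SU($N$) Georgi-Glashow model does not fix the way in which it deconfines. On an open set of Higgs potentials, deconfinement proceeds through a phase with an unscreened photon. We have given a local criterion for this phase, computed its exponents for two blocks, and located BKT transitions at its edges.

The derivation uses the same semiclassical reduction as Refs. [2–5], together with leading order scaling for exponentially small fugacities. Equations (17), (18) and (21) are exact for the lattice-regularized symmetric gas. We do not claim a mathematically rigorous construction of the continuum gauge theory.

Two questions remain open. When a massless interval ends because one of the two blocks itself becomes critical, we have not determined the order of that transition. Also, our criterion says nothing about spectra without suitable blocks, such as masses that grow steadily along the chain. There the transition may split as it does here, or it may be first order. Both outcomes occur next to the parafermion point in $Z_N$ spin models [9].

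## References

1. A.M. Polyakov, Nucl. Phys. B **120**, 429 (1977).
2. G. Dunne, I.I. Kogan, A. Kovner and B. Tekin, JHEP **0101**, 032 (2001) [hep-th/0010201].
3. Yu.V. Kovchegov and D.T. Son, JHEP **0301**, 050 (2003) [hep-th/0212230].
4. I.I. Kogan, A. Kovner and B. Tekin, JHEP **0105**, 062 (2001) [hep-th/0104047].
5. I.I. Kogan and A. Kovner, *Monopoles, Vortices and Strings: Confinement and Deconfinement in 2+1 Dimensions at Weak Coupling*, hep-th/0205026.
6. D. Boyanovsky and R. Holman, Nucl. Phys. B **358**, 619 (1991).
7. A.B. Zamolodchikov and V.A. Fateev, Sov. Phys. JETP **62**, 215 (1985).
8. P. Lecheminant, *Nature of the deconfining phase transition in the 2+1-dimensional SU(N) Georgi-Glashow model*, hep-th/0610046.
9. P. Dorey, R. Tateo and K.E. Thompson, Nucl. Phys. B **470**, 317 (1996) [hep-th/9601123].
10. J.V. José, L.P. Kadanoff, S. Kirkpatrick and D.R. Nelson, Phys. Rev. B **16**, 1217 (1977); S. Elitzur, R.B. Pearson and J. Shigemitsu, Phys. Rev. D **19**, 3698 (1979).
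11. E. Boulat, P. Azaria and P. Lecheminant, *Duality approach to one-dimensional degenerate electronic systems*, arXiv:0812.2620.
12. E.B. Bogomolny, Sov. J. Nucl. Phys. **24**, 449 (1976); M.K. Prasad and C.M. Sommerfield, Phys. Rev. Lett. **35**, 760 (1975); T.W. Kirkman and C.K. Zachos, Phys. Rev. D **24**, 999 (1981).
13. E.J. Weinberg, Nucl. Phys. B **167**, 500 (1980).
14. G. 't Hooft, in *Recent Developments in Gauge Theories* (Plenum, New York, 1980).
15. O.A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).
16. X. Vilasís-Cardona, *Renormalisation Group Flows and Conserved Vector Currents*, hep-th/9404150.
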